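\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\newcommand{\proof}{\vspace{0pt}{\bfseries Proof.\ }}
\newcommand{\QED}{{\unskip\nobreak\hfil\penalty50\hskip1em\hbox{}\nobreak
   \hfil \ensuremath{\Box}\parfillskip=0pt \par}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf Packing Dijoins in Digraphs without Long Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $D$ be a digraph with non negative integer weights on its arcs. Edmonds and Giles conjectured that the minimum weight of a dicut equals the maximum size of a packing of dijoins. Schrijver disproved this, and Cornu\'ejols, Liu and Ravi proved it when the underlying graph is chordal. We determine exactly how long the chordless cycles may be: the equality holds if they all have length at most five, and it can fail if they all have length at most six. More generally, it holds whenever the reachability order of $D$ contains no crown, and then an optimal packing can be found in polynomial time. It also holds for the digraphs obtained from these and from cycles by gluing along directed paths. In particular, Woodall's conjecture is true for all orientations of weakly chordal, $P_5$-free and AT-free graphs. The proof enlarges $D$ to a digraph that is built by gluing triangles and arcs, as in the construction of complete intersection toric ideals of oriented graphs.
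\end{abstract}

\section{Introduction}\label{Int}

Let $D=(V,A)$ be a finite digraph without loops; parallel and opposite arcs are allowed. Its {\it underlying graph\/} is the simple graph in which two vertices are adjacent when some arc joins them. Connectedness always refers to this graph, and digraphs are assumed to be connected. A {\it hole\/} of $D$ is a chordless cycle of length at least four in the underlying graph. We write $u\preceq v$ if there is a directed path, possibly trivial, from $u$ to $v$.

A set $U\subseteq V$ is {\it closed\/} if no arc enters it, and {\it proper\/} if $\emptyset\ne U\ne V$. For a proper closed set $U$, the set $\delta(U)$ of arcs leaving $U$ is a {\it dicut}. A {\it dijoin\/} is a set of arcs that meets every dicut. Given weights $w\in\mathbb{N}^A$, let $\tau(D,w)$ be the minimum weight of a dicut. A {\it packing\/} is a list of dijoins, with repetitions allowed, in which each arc $e$ is used at most $w(e)$ times. No packing has more than $\tau(D,w)$ members. We say that $D$ has the {\it Edmonds--Giles property\/} if for every $w$ there is a packing with exactly $\tau(D,w)$ members. A digraph without dicuts has this property by convention.

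Edmonds and Giles \cite{EG} conjectured that all digraphs have the property. The case $w=(1,\dotsc,1)$ is Woodall's conjecture \cite{Woodall}. Schrijver \cite{S80} found a counterexample to the weighted statement, and others were given in \cite{CG}. The property is known for acyclic digraphs in which every source reaches every sink \cite{FY,S82} and for series-parallel digraphs \cite{LW}. Results under hypotheses on the weights can be found in \cite{ACZ,ADN}. The work closest to ours is that of Cornu\'ejols, Liu and Ravi \cite{CLR}, who proved the property for digraphs without holes. Schrijver's example has holes of length six, so their theorem leaves open the digraphs with holes of length four or five. In this paper we settle that problem.

Our gluing step comes from the paper of Gitler, Reyes and Vega \cite{GRV} on the toric ideal $P_D$ of an oriented graph. They prove that $P_D$ is a binomial complete intersection for every orientation of a graph $G$ exactly when $G$ is a clique-sum of complete graphs and cycles. (These are the universally signable graphs of \cite{CCKV}.) The constructive half of their proof rests on two facts. Cycles that meet in an oriented path can be glued without losing control of the relations, and by R\'edei's theorem every clique is spanned by an oriented path. We apply the same gluing to a different invariant, an integer vector that we call a {\it unit potential}. An acyclic digraph whose toric ideal is a complete intersection has such a vector.

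In Section \ref{Potentials} we show that a unit potential reduces the packing of dijoins to the decomposition of a single flow (Theorem \ref{packing}). It is enough to find the potential on an {\it extension\/} of $D$, which may have new vertices of weight zero. When this is possible we call $D$ {\it completable}. The new vertices are essential: the graph $K_{2,3}$, which is an obstruction in \cite{GRV}, stops being one after a vertex is added. In Section \ref{Gluing} we prove that completable digraphs are closed under gluing along directed paths, and hence under clique-sums.

In Section \ref{Crowns} we study crowns in the relation $\preceq$. A crown forces a hole of length at least six (Proposition \ref{hole}). If there is no crown, then $D$ has an extension that is built by gluing triangles and arcs (Theorem \ref{crownfree}). Together these results give the implications
\[
\begin{array}{c}\mbox{no hole of}\\ \mbox{length}\geq 6\end{array}
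\ \Rightarrow\
\mbox{no crown}
\ \Rightarrow\
\mbox{completable}
\ \Rightarrow\
\begin{array}{c}\mbox{Edmonds--Giles}\\ \mbox{property.}\end{array}
\]
The main results are Theorems \ref{main} and \ref{threshold} in Section \ref{Main}. The second one states that the digraphs with no hole longer than $\ell$ all have the Edmonds--Giles property if and only if $\ell\leq 5$. As a consequence we obtain new cases of Woodall's conjecture and a new proof of the theorem of \cite{CLR}. We do not settle Woodall's conjecture in general, and our theorems do not contain those of \cite{FY,LW,S82}.

Several ingredients have earlier sources. Splitting the arcs evenly by an integrality argument is used for dijoins in \cite{ACZ}, and the relation between dijoins and interior lattice points appears in \cite{KT}. The proof in \cite{CLR} removes a simplicial vertex and redistributes its weights. We remove vertices of the extension instead, in a way that does not depend on the weights. Our extension is essentially the Dedekind--MacNeille completion, and Lemma \ref{irreducible} is a version of the theorem of Kelly and Rival \cite{KR} on lattices without crowns. For network flows we refer to \cite{S03}, and for semigroup rings to \cite{BH}.

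\section{Unit potentials and packings of dijoins}\label{Potentials}

In this section we define unit potentials and prove that they yield optimal packings. We also relate them to the toric ideal of $D$.

For a vector $h$ indexed by a set and a subset $U$, we put $h(U)=\sum_{u\in U}h(u)$. The unit vector of a vertex $v$ is denoted by $\epsilon_v$. For $x\in\mathbb{Z}^A$ we define
\[
\partial x=\sum_{e=(u,v)\in A}x(e)(\epsilon_u-\epsilon_v)\in\mathbb{Z}^V .
\]
Then $\partial x(V)=0$, and $\partial x(U)=x(\delta(U))$ for every proper closed set $U$. We use two standard facts about flows \cite[Chapter 11]{S03}.
\begin{description}
\item{\rm (F1)} Let $h\in\mathbb{Z}^V$ with $h(V)=0$. There is $f\in\mathbb{N}^A$ with $\partial f=h$ if and only if $h(U)\geq0$ for every closed set $U$.
\item{\rm (F2)} Let $y\in\mathbb{Q}^A$ with $\partial y$ integral. There is $y'\in\mathbb{Z}^A$ with $\partial y'=\partial y$ and $\lfloor y\rfloor\leq y'\leq\lceil y\rceil$.
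\end{description}
In both cases the vector can be computed in polynomial time.

\begin{Definition}
A bond of $D$ is a proper closed set $U$ such that $U$ and $V\setminus U$ both induce connected subdigraphs. A unit potential of $D$ is a vector $g\in\mathbb{Z}^V$ such that $g(V)=0$ and $g(U)=1$ for every bond $U$.
\end{Definition}

\begin{Lemma}\label{bonds}
If $U$ is a proper closed set, then there are bonds $U_1,\dotsc,U_m$, with $m\geq1$, such that $h(U)=h(U_1)+\dotsb+h(U_m)$ for every $h\in\mathbb{Z}^V$ with $h(V)=0$. In particular, $g(U)\geq1$ for every unit potential $g$.
\end{Lemma}
\proof
Each component $W$ of $D[U]$ is a proper closed set, so we may assume that $U=W$ is connected. Let $Z_1,\dotsc,Z_m$ be the components of $D\setminus W$. Each $Z_j$ is joined to $W$, and every arc with exactly one end in $Z_j$ goes from $W$ to $Z_j$. Hence $U_j=V\setminus Z_j$ is a bond. Finally, $h(W)=-\sum_jh(Z_j)=\sum_jh(U_j)$.
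\QED

\begin{Definition}
An extension of $D$ is a digraph $N$ that contains $D$ and satisfies:
\begin{description}
\item{\rm (E1)} for $u,v\in V$, we have $u\preceq v$ in $N$ if and only if $u\preceq v$ in $D$;
\item{\rm (E2)} for each vertex $x$ of $N$ there are $u,v\in V$ with $u\preceq x\preceq v$ in $N$.
\end{description}
We say that $D$ is completable if some extension of $D$, possibly $D$ itself, has a unit potential.
\end{Definition}

\begin{Lemma}\label{trace}
If $N$ is an extension of $D$, then the proper closed sets of $D$ are exactly the sets $U\cap V$, where $U$ is a proper closed set of $N$.
\end{Lemma}
\proof
Let $U$ be a proper closed set of $N$. Then $U\cap V$ is closed in $D$. By (E2), a vertex of $U$ is reached from a vertex of $V$, and that vertex lies in $U$. Similarly, a vertex outside $U$ reaches a vertex of $V$ outside $U$. So $U\cap V$ is proper.

Conversely, let $U_0$ be a proper closed set of $D$, and let $U$ consist of the vertices of $N$ that reach $U_0$. Then $U$ is closed in $N$, and $U\cap V=U_0$ by (E1).
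\QED

The next lemma is the integer decomposition property of flows \cite{BT}. We include a proof that bounds the number of distinct terms.

\begin{Lemma}\label{decomposition}
Let $H$ be a digraph with $m$ arcs, let $\tau\geq1$ be an integer, and let $g\in\mathbb{Z}^{V(H)}$. If $z\in\mathbb{N}^{A(H)}$ and $\partial z=\tau g$, then $z=z_1+\dotsb+z_\tau$ with $z_j\in\mathbb{N}^{A(H)}$ and $\partial z_j=g$. The $z_j$ can be chosen to take at most $m+1$ distinct values, which can be found with their multiplicities in polynomial time.
\end{Lemma}
\proof
We use induction on the number of arcs $e$ for which the remainder $r_e$ of $z(e)$ modulo $\tau$ is not zero. If there is no such arc, take $z_j=z/\tau$ for all $j$.

Otherwise, (F2) gives an integral $y$ with $\partial y=g$ and $\lfloor z/\tau\rfloor\leq y\leq\lceil z/\tau\rceil$. When $r_e\neq0$, put $\lambda_e=r_e$ if $y(e)$ is rounded up, and $\lambda_e=\tau-r_e$ if it is rounded down. Let $\lambda$ be the least $\lambda_e$, so $1\leq\lambda<\tau$. Set $z'=z-\lambda y$ and $\tau'=\tau-\lambda$. Then $\partial z'=\tau'g$ and
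\[
0\leq\tau'\lfloor z/\tau\rfloor\leq z'\leq\tau'\lceil z/\tau\rceil .
\]
The vector $z'$ attains one of its two bounds on each arc with $r_e=0$ and on each arc with $\lambda_e=\lambda$. On these arcs $z'(e)$ is divisible by $\tau'$. Thus the induction hypothesis applies to $z'$ and $\tau'$, and we add $\lambda$ copies of $y$.
\QED

\begin{Theorem}\label{packing}
Every completable digraph has the Edmonds--Giles property. Given an extension and a unit potential of it, an optimal packing can be found in polynomial time.
\end{Theorem}
\proof
Let $g$ be a unit potential of an extension $N$ of $D$. Let $w\in\mathbb{N}^A$, and suppose that $\tau=\tau(D,w)\geq1$. We give weight zero to the arcs of $N$ that are not in $D$. If $U$ is a bond of $N$, then by Lemma \ref{trace}
\[
\partial w(U)=w(\delta_D(U\cap V))\geq\tau=\tau g(U).
\]
By Lemma \ref{bonds}, $(\partial w-\tau g)(U)\geq0$ for every closed set $U$ of $N$. Hence (F1) gives $f\in\mathbb{N}^{A(N)}$ with $\partial w-\partial f=\tau g$.

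Let $H$ be the digraph on $V(N)$ formed by the arcs of $D$ and a reversed copy of each arc of $N$. The vector $z=(w,f)$ on the arcs of $H$ satisfies $\partial z=\tau g$. By Lemma \ref{decomposition} there are $x_j\in\mathbb{N}^A$ and $f_j\in\mathbb{N}^{A(N)}$ such that
\[
w=x_1+\dotsb+x_\tau\qquad\mbox{and}\qquad\partial x_j=g+\partial f_j\quad(1\leq j\leq\tau).
\]
By Lemma \ref{trace}, each dicut of $D$ has the form $\delta_D(U\cap V)$ for a proper closed set $U$ of $N$. Using Lemma \ref{bonds} we obtain
\[
x_j(\delta_D(U\cap V))=\partial x_j(U)=g(U)+f_j(\delta_N(U))\geq1 .
\]
Therefore the supports of $x_1,\dotsc,x_\tau$ are dijoins of $D$, and they form a packing.
\QED

Let $k$ be a field. The edge subring $k[D]$ of \cite{GRV} is the semigroup ring of $S=\partial(\mathbb{N}^A)$, up to a change of sign, and $P_D$ is its toric ideal. The following result relates them to unit potentials. The later proofs do not depend on it.

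\begin{Proposition}\label{toric}
Let $D$ be acyclic. If $k[D]$ is Gorenstein, in particular if $P_D$ is a complete intersection, then $D$ has a unit potential and the Edmonds--Giles property.
\end{Proposition}
\proof
The semigroup $S$ is normal by (F1), and it is positive because $D$ is acyclic. Its interior points are the $h\in S$ with $h(U)\geq1$ for all proper closed sets $U$. By the theorem of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, $k[D]$ is Gorenstein if and only if the set of interior points is $g+S$ for some $g$.

Let $U$ be a bond. Let $x$ be the characteristic vector of $A\setminus\delta(U)$ together with one arc of $\delta(U)$. Since both sides of $U$ are connected, every other dicut contains an arc outside $\delta(U)$. Hence $\partial x$ is interior, and $1\leq g(U)\leq\partial x(U)=1$. So $g$ is a unit potential, and Theorem \ref{packing} applies.
\QED

\begin{Remark}\rm
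Orient $K_{2,3}$ from the side with two vertices to the other side. A unit potential would be $1$ on the two sources and $-1$ on the three sinks, which is impossible because its sum must be zero. Now add a vertex that receives an arc from each source and sends an arc to each sink. This is an extension, and giving the value $1$ to the new vertex produces a unit potential.
\end{Remark}

\section{Completable digraphs and clique-sums}\label{Gluing}

In this section we give unit potentials for cycles and complete graphs, and we show that potentials can be glued along a directed path. This is the counterpart of the gluing of relations in \cite{GRV}.

\begin{Lemma}\label{basic}
\mbox{}
\begin{description}
\item{\rm (a)} Two digraphs with the same vertex set and the same relation $\preceq$ have the same unit potentials.
\item{\rm (b)} If $D$ has a Hamiltonian directed path from $p$ to $q$, then $\epsilon_p-\epsilon_q$ is a unit potential of $D$.
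\item{\rm (c)} If the underlying graph of $D$ is a cycle, then $D$ has a unit potential.
\end{description}
\end{Lemma}
\proof
(a) The closed sets are determined by $\preceq$. If $U$ is closed, a directed path with both ends in $U$, or with both ends in $V\setminus U$, stays in that set. So the bonds are also determined by $\preceq$.

(b) A proper closed set is an initial segment of the path. Hence it contains $p$ and does not contain $q$.

(c) Fix a direction around the cycle. On each edge that carries an arc in this direction choose one such arc, and let $x$ be the characteristic vector of the chosen arcs. A bond $U$ is an interval of the cycle, and all the arcs on its two boundary edges leave $U$. Exactly one of these two edges carries a chosen arc. Thus $\partial x(U)=1$, and $\partial x$ is a unit potential.
\QED

\begin{Definition}
Let $D=D_1\cup D_2$, where $D_i$ has vertex set $V_i$. We say that $D$ is obtained by gluing $D_1$ and $D_2$ along a directed path $L$ if $L$ is contained in both digraphs and $V_1\cap V_2=V(L)$. The path may be a single vertex.
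\end{Definition}

\begin{Theorem}\label{glue}
Let $D$ be obtained by gluing $D_1$ and $D_2$ along a directed path $L$ from $p$ to $q$.
\begin{description}
\item{\rm (a)} If $g_i$ is a unit potential of $D_i$ for $i=1,2$, then $g=g_1+g_2-(\epsilon_p-\epsilon_q)$ is a unit potential of $D$.
\item{\rm (b)} If $D_1$ and $D_2$ are completable, then $D$ is completable.
\end{description}
\end{Theorem}
\proof
(a) Clearly $g(V)=0$. Let $U$ be a bond of $D$, and put $K=V(L)$ and $U_i=U\cap V_i$. The set $U_i$ is closed in $D_i$. Since $U\cap K$ is an initial segment of $L$, each of $U\cap K$ and $K\setminus U$ is empty or spans a subpath of $L$.

An undirected path in $D[U]$ between two vertices of $U_i$ can leave and re-enter $D_i$ only at vertices of $U\cap K$. These vertices are joined inside $L\cap D[U]$. Hence $U_i$ is empty or connected in $D_i$, and the same argument applies to $V_i\setminus U$. Therefore $U_i$ is a bond of $D_i$ whenever it is proper.

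If $K$ meets both $U$ and $V\setminus U$, then $U_1$ and $U_2$ are bonds, $p\in U$ and $q\notin U$. So $g(U)=1+1-1=1$. Otherwise one of the sets $U$ and $V\setminus U$ avoids $K$. This set is connected, so we may assume that it lies in $V_1\setminus K$. Then $U_1$ is a bond, $U_2$ is $\emptyset$ or $V_2$, and $g(U)=1+0-0=1$.

(b) Take extensions $N_i$ of $D_i$ that have unit potentials and whose new vertices are all distinct. By (a), $N=N_1\cup N_2$ has a unit potential. It clearly satisfies (E2). A directed path of $N$ with ends in $V$ splits, at its vertices in $K$, into directed paths each of which lies in some $N_i$ and has its ends in $V_i$. Each piece can be replaced by a directed path of $D_i$. So $N$ satisfies (E1).
\QED

A graph $G$ is the {\it clique-sum\/} of $G_1$ and $G_2$ if $G=G_1\cup G_2$ and $G_1\cap G_2$ is a complete graph. Since our graphs are connected, we take this intersection to be non empty.

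\begin{Corollary}\label{cliquesum}
Let the underlying graph of $D$ be the clique-sum of $G_1$ and $G_2$. If $D[V(G_1)]$ and $D[V(G_2)]$ are completable, then $D$ is completable.
\end{Corollary}
\proof
The digraph induced on $V(G_1)\cap V(G_2)$ contains a spanning tournament. By R\'edei's theorem \cite{Redei}, every tournament has a Hamiltonian directed path. We apply Theorem \ref{glue} to this path.
\QED

\section{Crowns and holes}\label{Crowns}

In this section we prove that a crown forces a long hole, and that a digraph without crowns is completable. For the second result we construct an extension that can be taken apart one vertex at a time.

\begin{Definition}
Let $k\geq3$. A $k$-crown of $D$ consists of vertices $a_i,b_i$, indexed by $i\in\mathbb{Z}/k\mathbb{Z}$, such that $a_i\preceq b_j$ if and only if $j\in\{i,i+1\}$. A crown is a $k$-crown for some $k\geq3$.
\end{Definition}

If $a_j\preceq a_i$, then $\{i,i+1\}\subseteq\{j,j+1\}$, so $i=j$. Similarly the $b_j$ are pairwise incomparable. Also $b_j\preceq a_i$ is impossible, since it would give $a_{j-1}\preceq a_i$ and $a_j\preceq a_i$. Thus a crown of $D$ is a crown, in the usual sense, of the partial order on the strong components of $D$. We call this partial order the {\it reachability order}.

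When $D$ has no opposite arcs, each edge of a hole has a direction. A {\it sink of the hole\/} is then a vertex towards which both of its edges in the hole are directed. A {\it source of the hole\/} is defined dually.

\begin{Proposition}\label{hole}
If $D$ has a $k$-crown, then $D$ has a hole of length at least $2k$. If $D$ has no opposite arcs, this hole can be chosen to have at least $k$ sinks.
\end{Proposition}
\proof
Let $C$ be the set of vertices $z$ such that $a_i\preceq z\preceq b_j$ for some $i,j$. For $z\in C$ put $I(z)=\{i\mid a_i\preceq z\}$. This set is not empty, and it lies in $\{j-1,j\}$ for some $j$. So we can define $\pi\colon C\to\mathbb{Z}/2k\mathbb{Z}$ by
\[
\pi(z)=\left\{\begin{array}{ll}2i&\mbox{if } I(z)=\{i\},\\ 2i+1&\mbox{if } I(z)=\{i,i+1\}.\end{array}\right.
\]
If $(z,z')$ is an arc of $D[C]$, then $I(z)\subseteq I(z')$. Hence either $\pi(z')=\pi(z)$, or $\pi(z)$ is even and $\pi(z')=\pi(z)\pm1$. Each step of a walk in the underlying graph of $D[C]$ therefore changes $\pi$ by $0$, $1$ or $-1$. We call the integer sum of these changes the {\it displacement\/} of the walk. The displacement of a closed walk is a multiple of $2k$.

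A directed path from $a_i$ to $b_{i+1}$ lies in $C$. Along it $I$ grows from $\{i\}$ to $\{i,i+1\}$, so its displacement is $1$. Likewise, a directed path from $a_{i+1}$ to $b_{i+1}$, traversed backwards, has displacement $1$. Concatenating these paths for all $i$, we obtain a closed walk of displacement $2k$.

Let $Z$ be a shortest closed walk in the underlying graph of $D[C]$ with non zero displacement. Its length is at least $2k$. A repeated vertex or a chord would split $Z$ into two shorter closed walks whose displacements add up to that of $Z$. Hence $Z$ is a hole.

For the last statement, traverse $Z$ so that its displacement is positive, and lift $\pi$ to integer values along it. For $2k$ consecutive integers $j$, consider the step at which the value $j+1$ is first reached from $j$. These steps occur in the order of $j$. Such a step follows its arc if $j$ is even, and goes against its arc if $j$ is odd. So the direction of the arcs changes at least $2k$ times around $Z$, and $Z$ has at least $k$ sinks.
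\QED

We use the following theorem on totally balanced hypergraphs.

\begin{Proposition}\label{nest}{\rm\cite{AF,BK}}
Let ${\cal F}$ be a family of subsets of a finite non empty set. Suppose that for no $k\geq3$ there are points $a_i$ and members $F_i$, indexed by $\mathbb{Z}/k\mathbb{Z}$, such that $a_i\in F_j$ if and only if $j\in\{i,i+1\}$. Then there is a point $p$ such that the members of ${\cal F}$ containing $p$ form a chain under inclusion.
\end{Proposition}

For the rest of this section we assume that $D$ has $n$ vertices and no crown. For $v\in V$ put $S(v)=\{u\in V\mid u\preceq v\}$. Let ${\cal L}$ be the family of all non empty sets that are intersections of one or more of the sets $S(v)$.

\begin{Lemma}\label{ordering}
There is an ordering $p_1,\dotsc,p_n$ of $V$ such that, with $V_i=\{p_i,\dotsc,p_n\}$, the family
\[
\{X\cap V_i\mid X\in{\cal L},\ p_i\in X\}
\]
is a chain for every $i$. In particular, $|{\cal L}|\leq n(n+1)/2$.
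\end{Lemma}
\proof
Since $D$ has no crown, the traces of the sets $S(v)$ on any non empty subset of $V$ satisfy the hypothesis of Proposition \ref{nest}. So we can choose $p_1,p_2,\dotsc$ successively, in such a way that the sets $S(v)\cap V_i$ containing $p_i$ form a chain. If $X\in{\cal L}$ contains $p_i$, then $X\cap V_i$ is an intersection of members of this chain. Hence it belongs to the chain.

The members of ${\cal L}$ whose first element is $p_i$ form a chain of non empty subsets of $V_i$. There are at most $n-i+1$ of them.
\QED

We call a non empty subfamily ${\cal M}\subseteq{\cal L}$ {\it stable\/} if $X\cap Y\in{\cal M}\cup\{\emptyset\}$ for all $X,Y\in{\cal M}$. Covers in ${\cal M}$ are taken with respect to inclusion.

\begin{Lemma}\label{irreducible}
Every stable family ${\cal M}$ has a member $X$ with at most one upper cover and at most one lower cover. Moreover, ${\cal M}\setminus\{X\}$ is stable or empty.
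\end{Lemma}
\proof
Put $V_{n+1}=\emptyset$. Call an index $i$ {\it faithful\/} if
\[
Y\cap V_i\subseteq Y'\quad\Longrightarrow\quad Y\subseteq Y'
\]
for all $Y\in{\cal M}$ and $Y'\in{\cal M}\cup\{\emptyset\}$. The index $1$ is faithful and $n+1$ is not. Choose a faithful $i$ such that $i+1$ is not faithful. There are $Y$ and $Y'$ with $Y\cap V_{i+1}\subseteq Y'$ and $Y\not\subseteq Y'$. Since $i$ is faithful, $p_i\in Y\setminus Y'$.

By Lemma \ref{ordering} and the faithfulness of $i$, the members of ${\cal M}$ containing $p_i$ form a chain. Let $X$ be the least of them. Every member above $X$ belongs to this chain, so $X$ has at most one upper cover.

The set $X\cap Y'$ belongs to ${\cal M}\cup\{\emptyset\}$, and it is strictly contained in $X$ because $p_i\notin Y'$. Let $W\in{\cal M}$ be strictly contained in $X$. Then $p_i\notin W$, and so
\[
W\cap V_i\subseteq X\cap V_{i+1}\subseteq Y\cap V_{i+1}\subseteq Y'.
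\]
By faithfulness, $W\subseteq X\cap Y'$. Hence $X\cap Y'$ is the only possible lower cover of $X$.

Finally, the members strictly above $X$ form a chain, so $X$ is not the intersection of two of them. Therefore ${\cal M}\setminus\{X\}$ is stable or empty.
\QED

For a stable family ${\cal M}$, let $N({\cal M})$ be the digraph on ${\cal M}$ with an arc $(X,Y)$ whenever $X\subsetneq Y$.

\begin{Lemma}\label{dismantle}
If ${\cal M}$ is stable and $N({\cal M})$ is connected, then $N({\cal M})$ has a unit potential.
\end{Lemma}
\proof
We use induction on $|{\cal M}|$. If $|{\cal M}|=1$, take $g=0$. Otherwise choose $X$ as in Lemma \ref{irreducible} and put ${\cal M}'={\cal M}\setminus\{X\}$. By connectedness, $X$ has at least one cover. Let $T$ be the subdigraph induced by $X$ and its covers. It is an arc or a transitive triangle, so it has a unit potential by Lemma \ref{basic}(b). The digraph $L=T\setminus X$ is a vertex or an arc of $N({\cal M}')$.

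Every member strictly above $X$ contains its upper cover, and every member strictly below $X$ lies in its lower cover. Hence $N({\cal M}')\cup T$ has the same relation $\preceq$ as $N({\cal M})$. In particular it is connected. Since the neighbors of $X$ in this union span $L$, the digraph $N({\cal M}')$ is also connected, and it has a unit potential by induction.

The union $N({\cal M}')\cup T$ is a gluing along $L$. We conclude by Theorem \ref{glue}(a) and Lemma \ref{basic}(a).
\QED

\begin{Theorem}\label{crownfree}
If $D$ has no crown, then $D$ is completable. An extension with a unit potential can be constructed in polynomial time.
\end{Theorem}
\proof
The vertices of our extension $N$ are those of $D$, together with the members of ${\cal L}$ that are not of the form $S(v)$. For a new vertex $X$ put $S(X)=X$. The arcs of $N$ are those of $D$, together with an arc $(x,y)$ for all distinct $x,y$ with $S(x)\subseteq S(y)$. Thus $x\preceq y$ in $N$ if and only if $S(x)\subseteq S(y)$.

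For $u,v\in V$, the inclusion $S(u)\subseteq S(v)$ is equivalent to $u\preceq v$ in $D$. This proves (E1). Each $X\in{\cal L}$ lies in some $S(v)$, and it contains $S(u)$ for every $u\in X$. This proves (E2). Hence $N$ is an extension of $D$, and in particular it is connected.

The fibers of the surjection $S\colon V(N)\to{\cal L}$ are the strong components of $N$, and contracting them gives $N({\cal L})$, up to parallel arcs. So $N({\cal L})$ is connected, and the bonds of $N$ are the inverse images of the bonds of $N({\cal L})$. The family ${\cal L}$ is stable, so $N({\cal L})$ has a unit potential $g$ by Lemma \ref{dismantle}. Assign the value $g(X)$ to one vertex in the fiber of $X$, and zero to the others. This is a unit potential of $N$.

By Lemma \ref{ordering}, ${\cal L}$ has at most $n(n+1)/2$ members, so it can be computed by adding intersections one at a time. The members removed in Lemma \ref{dismantle} are found by inspection, and Theorem \ref{glue}(a) gives the potential explicitly.
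\QED

\section{The Edmonds--Giles property and long holes}\label{Main}

In this section we combine the previous results. We then show that the bound on the length of the holes is best possible, and we list some classes to which the theorem applies.

\begin{Theorem}\label{main}
A digraph $D$ has the Edmonds--Giles property in each of the following cases:
\begin{itemize}
\item[i)] $D$ has no crown.
\item[ii)] $D$ has no hole of length at least six.
\item[iii)] $D$ has no opposite arcs, and each hole of $D$ has at most two sinks.
\item[iv)] $D$ is obtained by repeated gluing along directed paths from digraphs without crowns and digraphs whose underlying graph is a cycle.
\item[v)] The underlying graph of $D$ is obtained by repeated clique-sums from cycles and graphs with no hole of length at least six.
\end{itemize}
In cases i), ii) and iii), an optimal packing, given as a list of dijoins with multiplicities, can be found in polynomial time.
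\end{Theorem}
\proof
By Theorem \ref{packing} it suffices to prove that $D$ is completable. In case i) this is Theorem \ref{crownfree}, which also gives the algorithm. By Proposition \ref{hole}, each of ii) and iii) implies i). Cycles are completable by Lemma \ref{basic}(c). Hence iv) follows from Theorem \ref{glue}(b), and v) follows from Corollary \ref{cliquesum}.
\QED

The following digraph is a transitively closed version of Schrijver's example \cite{S80}. We verify its properties because we need to know the lengths of its holes.

\begin{Proposition}\label{six}
There is a digraph without the Edmonds--Giles property whose holes all have length at most six.
\end{Proposition}
\proof
Let $D$ have vertices $s_i,u_i,v_i,t_i$, where $i\in\mathbb{Z}/3\mathbb{Z}$, and arcs
\[
\begin{array}{llll}
(s_i,u_i),&(u_i,t_{i-1}),&(u_i,t_i),&(s_i,t_{i-1}),\\
(s_i,v_i),&(s_{i+1},v_i),&(v_i,t_i),&(s_i,t_i).
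\end{array}
\]
This digraph is acyclic and transitive. Hence the vertices of a hole are alternately sources and sinks of the hole. A source of a hole has two out-neighbors, so it is some $s_i$ or $u_i$. The sources of a hole are pairwise non adjacent, while $s_i$ is adjacent to $u_i$. Thus a hole has at most three sources, and its length is at most six.

Give weight $1$ to the nine arcs
\[
m_i=(s_i,t_i),\qquad e_i=(u_{i+1},t_i),\qquad e_i'=(s_i,v_{i-1}),
\]
and weight $0$ to the others. Then $\partial w$ takes the values $2,1,-1,-2$ on $s_i,u_i,v_i,t_i$, respectively. Put $W_i=\{s_i,s_{i+1},u_i,u_{i+1},v_i,t_i\}$. A proper closed set $U$ contains at least one $s_i$, and there are three cases.
\begin{itemize}
\item If it contains exactly one, then $U\subseteq\{s_i,u_i\}$ and $\partial w(U)\geq2$.
\item If it contains exactly $s_i$ and $s_{i+1}$, then $U\subseteq W_i$, and $t_i\in U$ forces $U=W_i$. So $\partial w(U)\geq3$.
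\item If it contains all three, then it contains $r\leq2$ of the $t_i$. For $r=0$ we have $\partial w(U)\geq3$. For $r\geq1$ it contains at least $r+1$ of the $u_i$, so $\partial w(U)\geq6+(r+1)-3-2r\geq2$.
\end{itemize}
Since $\partial w(\{s_i\})=2$, we have $\tau(D,w)=2$.

Suppose that there is a packing of two dijoins. Then the nine arcs can be colored with two colors so that each dicut contains both colors. The dicuts of $\{s_i\}$ and $V\setminus\{t_i\}$ show that $e_i$ and $e_i'$ both have the color opposite to that of $m_i$.

The closed set formed by all the $s_i$ and $v_i$ is left by exactly the weighted arcs $m_0,m_1,m_2$. So these three arcs do not have the same color. Hence, for some $i$, the color of $m_{i+1}$ differs from the colors of both $m_i$ and $m_{i-1}$. But the weighted arcs leaving the closed set $W_i$ are $m_{i+1}$, $e_i'$ and $e_{i-1}$, and they all have the same color. This is a contradiction.
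\QED

\begin{Theorem}\label{threshold}
Let $\ell\geq3$ be an integer. Every digraph with no hole of length greater than $\ell$ has the Edmonds--Giles property if and only if $\ell\leq5$.
\end{Theorem}
\proof
This follows from Theorem \ref{main} ii) and Proposition \ref{six}.
\QED

The case $\ell=3$ is the theorem of \cite{CLR}.

\begin{Corollary}
The Edmonds--Giles property, and therefore Woodall's conjecture, holds for $D$ in each of the following cases:
\begin{description}
\item{\rm (a)} The underlying graph is weakly chordal, $P_5$-free or AT-free. This includes chordal bipartite graphs, cographs, cocomparability graphs and graphs of independence number at most two.
\item{\rm (b)} The reachability order has dimension at most two, or is an interval order.
\item{\rm (c)} The underlying graph is a theta-ring graph in the sense of {\rm\cite{GRV}}.
\end{description}
\end{Corollary}
\proof
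(a) A weakly chordal graph has no hole of length at least five. A hole of length at least six contains an induced path on five vertices and an asteroidal triple. So Theorem \ref{main} ii) applies.

(b) Every crown has dimension three. Also, in a crown the chains $a_0\prec b_0$ and $a_1\prec b_2$ are incomparable with each other, which is impossible in an interval order. So Theorem \ref{main} i) applies.

(c) By \cite{GRV}, theta-ring graphs are the clique-sums of complete graphs and cycles. So Theorem \ref{main} v) applies.
\QED

\end{document}
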